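\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Kah}{Kah}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
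\DeclareMathOperator{\simp}{simp}
\DeclareMathOperator{\gen}{gen}

\begin{document}

\begin{center}
{\LARGE\bf Optimal bounds in the Morrison--Kawamata\\[2mm]
cone conjecture for hyperk\"ahler manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a simple hyperk\"ahler manifold of Picard number $\rho$. Amerik and Verbitsky proved that $\Aut(M)$ has finitely many orbits on the faces of the K\"ahler cone and, for projective $M$, a finite polyhedral fundamental domain on the ample cone. We compute the number of orbits in every codimension, and the least size of a fundamental domain, up to factors depending only on the deformation class. The number of orbits is uniformly bounded on non-projective manifolds. If faces of codimension $k<\rho$ occur in the deformation class, the number of their orbits is bounded on its projective members of Picard number $\rho$ exactly when $\rho=2$ or $2\rho\geq b_2+k+2$. For $\rho\geq3$, a smallest fundamental domain consists of $d^{(\rho-1)/2+o(1)}$ simplicial cones, where $d$ is the discriminant of the Picard lattice.
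\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The K\"ahler cone and its faces}

Let $M$ be a simple hyperk\"ahler manifold: a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of one symplectic form. The lattice $\Lambda=H^2(M,\Z)$ carries the Beauville--Bogomolov--Fujiki form $(\cdot,\cdot)$, of signature $(3,b_2-3)$. We put $q(x)=(x,x)$, and write $N=\Lambda\cap H^{1,1}(M)$ for the Picard lattice and $\rho$ for its rank.

The positive cone $\Pos\subset H^{1,1}(M,\R)$ is divided by {\bf walls}, the hyperplanes orthogonal to the MBM classes in $N$ (\cite{AV1}). A {\bf cell} is a maximal subset of $\Pos$ on which the pairing with each of these classes has constant sign $+$, $-$ or $0$. Open cells are called {\bf chambers}, and the K\"ahler cone $\Kah$ is one of them. A {\bf face of codimension $k$} is a cell of codimension $k$ lying in the closure of $\Kah$. For $k=1$ and $b_2\geq5$ these correspond to the faces considered in \cite{AV2}. We denote by $f_k(M)$ the number of $\Aut(M)$-orbits of faces of codimension $k$. On a K3 surface, $f_1$ counts smooth rational curves up to automorphisms.

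\subsection{The cone conjecture}

Morrison's cone conjecture \cite{Mo} predicts that the ample cone of a Calabi--Yau manifold becomes polyhedral once automorphisms are taken into account. Its model is Sterk's theorem on K3 surfaces \cite{St}. For hyperk\"ahler manifolds, the version for the movable cone is due to Markman \cite{Ma}, and the two standard series were settled in \cite{MY,AV1}. Amerik and Verbitsky \cite{AV2} then proved, for $b_2\neq5$, that $f_1(M)$ is finite and that the ample cone has a finite polyhedral fundamental domain. They removed the condition on $b_2$ in \cite{AV3,AV4}. An extension to singular varieties is given in \cite{LMP}.

These theorems give no estimate of the quantities which they show to be finite. The squares of primitive MBM classes are bounded throughout a deformation class (\cite{AV4}), so one may ask whether $f_k(M)$ is bounded as well, and if not, how it grows. The closest results in this direction that we know of concern the Picard lattices of manifolds with finitely many birational self-maps (\cite{DORV,ASV}). They rest on the finiteness theorems of Nikulin and Vinberg for reflective lattices.

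\subsection{Main results}

Fix a deformation class. We write $X\ll Y$ if $X\leq CY$ with $C$ {\em depending only on this class}, and $X\asymp Y$ if $X\ll Y\ll X$. The word ``bounded'' always has this meaning.

For projective $M$, put $d=|\det N|$, and let $r_p$ be the rank of the Gram matrix of $N$ modulo a prime $p$. For $j<\rho$, set
\[
s_j=\#\{p \mid r_p\leq j\}.
\]
Thus $s_1\leq\dots\leq s_{\rho-1}=\omega(d)$, the number of primes dividing $d$. For an integer $D>0$, let $h(D)$ be the order of the Picard group of $\Z[x]/(x^2-D)$. The linear span of a face of codimension $\rho-2$ meets $N$ in a lattice $U$ of rank two, with $|\det U|\ll d$. Let $h(M)$ be the largest of the class numbers $h(|\det U|)$.

\begin{theorem}\label{faces}
Let $M$ be a simple hyperk\"ahler manifold and $k\geq1$.
\begin{description}
\item[(i)] If $M$ is not projective, or if $\rho\leq2$, then $f_k(M)\ll1$.
\item[(ii)] If $M$ is projective, $\rho\geq3$, and $\Kah$ has a face of codimension $k$, then
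\begin{equation}\label{formula}
f_k(M)\asymp 2^{\,s_k-s_1}\cdot
\begin{cases}
2^{\,s_{k+1}} & \text{if } k\leq\rho-3,\\
h(M) & \text{if } k=\rho-2,\\
1 & \text{if } k=\rho-1.
\end{cases}
\end{equation}
\end{description}
\end{theorem}

\noindent{\bf Proof:} See Subsection \ref{kahler}.

\medskip

This decides when the cone conjecture holds with a uniform bound.

\begin{corollary}\label{uniform}
Let $1\leq k<\rho\leq b_2-2$, and assume that some member of the deformation class has a face of codimension $k$. Then $f_k$ is bounded on the projective members of Picard number $\rho$ if and only if $\rho=2$ or $2\rho\geq b_2+k+2$.
\end{corollary}

\noindent{\bf Proof:} See Subsection \ref{kahler}.

\begin{remark}
For $k=1$, formula \eqref{formula} reads $f_1\asymp2^{s_2}$ if $\rho\geq4$, and $f_1\asymp h(M)$ if $\rho=3$. The first quantity is $d^{o(1)}$, and the second is $\ll\sqrt d$ by the class number formula. The order $\sqrt d$ is attained by K3 surfaces with Picard lattice $\langle-2\rangle\oplus\left(\begin{smallmatrix}0&p\\p&0\end{smallmatrix}\right)$, since $h(p^2)=(p-1)/2$ for an odd prime $p$. On projective K3 surfaces of Picard number $\rho$, the number of orbits of smooth rational curves is bounded precisely when $\rho\leq2$ or $\rho\geq13$.
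\end{remark}

The second form of the conjecture concerns fundamental domains. Let $\simp(M)$ be the least number of simplicial cones, spanned by rational nef classes, whose union is a fundamental domain for the action of $\Aut(M)$ on the ample cone. Let $\gen(M)$ be the least number of rational nef classes spanning a convex cone whose $\Aut(M)$-translates cover the ample cone. For an odd prime with $r_p=2$, put $\varepsilon_p=1$ if $q$ factors into linear forms on $N/pN$, and $\varepsilon_p=-1$ otherwise.

\begin{theorem}\label{domain}
Let $M$ be projective with $\rho\geq3$. Then
\[
\simp(M)\asymp\gen(M)\asymp v(N):=d^{(\rho-1)/2}\;2^{-s_1}\prod_{p\neq2,\ r_p=2}\Big(1+\frac{\varepsilon_p}{p}\Big).
\]
\end{theorem}

\noindent{\bf Proof:} See Subsection \ref{ample}.

\begin{remark}
The fundamental domain we construct need not be convex. For convex fundamental domains we obtain only the lower bound: they have $\gg v(N)$ extremal rays. We do not compute the implied constants. By the finiteness of deformation classes with $b_2\geq5$ (\cite[Corollary 1.3]{EM}), they can be taken to depend on $\dim M$ alone; this fact is not used below.
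\end{remark}

After the preliminaries of Section \ref{prelim}, we show in Section \ref{hyp} that for large $d$ a cell is determined, up to monodromy and bounded ambiguity, by the walls containing it. The use of the spectral gap of congruence groups is modelled on the finiteness theorems for reflection groups (\cite{ABSW}; see also \cite{DV} on non-separating hypersurfaces). Bounding $d$ by means of nearby walls goes back to Nikulin \cite{Ni}. Our tiling of hyperbolic space adapts familiar constructions (\cite{EP,Ge}). Section \ref{arith} counts orbits and computes a covolume by the adelic methods of Siegel, Kneser and Weil (compare \cite{CX,We}). The point throughout is to make all estimates independent of $N$. The main results are deduced in Section \ref{final}.

\section{Preliminaries}\label{prelim}

If $b_2\leq4$, the K\"ahler cone has dimension at most two and all our statements are trivial. From now on $b:=b_2\geq5$.

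\subsection{Monodromy, MBM classes and cells}

We identify the second cohomology of each member of the deformation class with $\Lambda$ by parallel transport. Let $\Mon\subset O(\Lambda)$ be the monodromy group, and $\Gamma\subset\Mon$ the subgroup preserving the Hodge structure of $M$. Let $\MM=-\MM\subset\Lambda$ be the set of primitive MBM classes.

\begin{theorem}\label{known}\
\begin{description}
\item[(i)] (\cite{Ve}, \cite[Theorem 8.2]{BL}) $\Mon$ has finite index in $O(\Lambda)$.
\item[(ii)] (\cite{AV1,AV4}) The set $\MM$ is $\Mon$-invariant and independent of the complex structure. There is an integer $B\geq1$ with $-B\leq q(z)<0$ for all $z\in\MM$. The cone $\Kah$ is a chamber for the walls $z^\perp$, $z\in\MM\cap N$.
\item[(iii)] (\cite[Theorem 1.3]{Ma}) $\Gamma$ permutes the chambers, and the stabilizer of $\Kah$ is the image of $\Aut(M)$.
\item[(iv)] (\cite{Hu}) $N$ has signature $(1,\rho-1)$ if $M$ is projective, and is negative semidefinite, with kernel of rank at most one, otherwise. By surjectivity of the period map, every primitive sublattice of $\Lambda$ of signature $(1,\rho-1)$ is the Picard lattice of a member of the class.
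\end{description}
\end{theorem}

For $x\in\Pos$ with $q(x)=1$, the form $q_x(y)=2(x,y)^2-q(y)$ is positive definite on $H^{1,1}(M,\R)$. It satisfies
\begin{equation}\label{majorant}
(y,y')^2\leq q_x(y)q_x(y'),\qquad
q_x(z)=|q(z)|\cosh\big(2\dist(x,z^\perp)\big)\ \text{ if } q(z)<0,
\end{equation}
where $\dist$ is the hyperbolic distance. In particular the walls are locally finite. Let $c_k$ be the number of $\Gamma$-orbits of cells of codimension $k$.

\begin{lemma}\label{cells}
Boundedly many walls pass through any point of $\Pos$. One has $f_k\ll c_k$, and $f_k\geq c_k$ if $\Gamma$ is transitive on chambers.
\end{lemma}

\begin{proof}
The classes in $\MM\cap N$ orthogonal to a given point lie in a negative definite integral lattice. They have length at most $\sqrt B$ and mutual distances at least $1$, so their number is bounded. Hence a cell $F$ lies in the closure of boundedly many chambers. If $\gamma F$ and $\gamma'F$ are faces and $\gamma^{-1}\Kah=\gamma'^{-1}\Kah$, then $\gamma'\gamma^{-1}$ comes from an automorphism. So $f_k\ll c_k$. If $\Gamma$ is transitive on chambers, every cell is $\Gamma$-equivalent to a face.
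\end{proof}

For projective $M$ we work in the hyperbolic space $\HH=\{x\in\Pos\cap N_\R\mid q(x)=1\}$. Orthogonal projection to $N_\R$ maps each cell into itself. Thus the cells correspond bijectively to their traces on $\HH$, with the same codimension.

\begin{definition}
A {\bf $k$-frame} is a tuple $z=(z_1,\dots,z_k)$ in $\MM\cap N$ with negative definite Gram matrix; $k=0$ is allowed. For projective $M$ we put $U_z=N\cap z^\perp$, a lattice of signature $(1,\rho-k-1)$, and $\HH_z=\HH\cap z^\perp$.
\end{definition}

Given an isotropic $e\in N$ and $v\in N_\Q\cap e^\perp$, the {\bf Eichler transformation} is the isometry
\[
E_v(x)=x+(x,e)v-(x,v)e-\tfrac12q(v)(x,e)e.
\]
It fixes $N^\perp$, it is integral for $v\in2N$, and $E_{jv}=E_v^j$. Put $\ell_0=6\,[O(\Lambda):\Mon]!$. Then for $v\in\ell_0N\cap e^\perp$ we have $E_v\in\Gamma$ and $E_v\equiv1\pmod3$.

\subsection{Spin groups and congruence subgroups}

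For a nondegenerate quadratic space $V$, we view $\Spin(V)$ inside the Clifford algebra $C(V)$, where $x^2=q(x)$. Write $\tau_u$ for the reflection in $u$, and $\theta$ for the spinor norm, so that $\theta(\tau_u)=q(u)$ modulo squares. The image of $\Spin(V)$ in $SO(V)$ is the kernel of $\theta$. The finite adeles are denoted by $\A_f$.

\begin{theorem}\label{spin}
Let $V$ be an indefinite rational quadratic space of dimension at least $3$.
\begin{description}
\item[(i)] (\cite[\S\S91, 101]{OM}) $\theta$ maps $SO(V)$ onto $\Q^*/\Q^{*2}$, and $SO(V_{\Q_p})$ onto $\Q_p^*/\Q_p^{*2}$.
\item[(ii)] (Strong approximation, \cite[\S104]{OM}, \cite[Theorem 7.12]{PlR}) $\Spin(V)$ is dense in $\Spin(V_{\A_f})$.
\item[(iii)] (\cite[Chapter IV]{We}) The spin group has Tamagawa number $1$.
\item[(iv)] (Congruence subgroup property, \cite{Kn,Ra,PrR}) If $V$ has signature $(3,n)$ with $n\geq2$, every arithmetic subgroup of $\Spin(V)$ contains a principal congruence subgroup.
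\end{description}
\end{theorem}

In (iv), $V$ is isotropic and the real rank is at least $2$, so the congruence kernel is central by \cite{Ra}. It is then trivial by \cite{PrR}, since $\Spin(V_\R)$ is not simply connected.

Using (iv), fix $\ell$ such that $\Spin(\Lambda_\Q)\cap(1+\ell C(\Lambda))$ acts through $\Mon$. For a primitive nondegenerate sublattice $L\subset\Lambda$, write $L_p=L\otimes\Z_p$ and
\[
K_p(L)=\Spin(L_{\Q_p})\cap\big(1+\ell C(\Lambda_p)\big),\qquad
\Delta(L)=\Spin(L_\Q)\cap\big(1+\ell C(\Lambda)\big).
\]
The congruence group $\Delta(L)$ acts on $\Lambda$ by monodromy operators fixing $L^\perp$. If $L\subset N$, it therefore acts through $\Gamma$.

\begin{lemma}\label{index}
For projective $M$, the image of $\Delta(N)$ has bounded index in $\Gamma$.
\end{lemma}

\begin{proof}
On $N^\perp_\R$, the group $\Gamma$ preserves the positive plane of the period and its negative definite complement. So it acts on $N^\perp$ through a finite group, whose order is bounded in terms of $b$. The image of $\Delta(\Lambda)$ has finite index in $O(\Lambda)$. Finally, an element of $\Delta(\Lambda)$ fixing $N^\perp$ belongs to $\Delta(N)$.
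\end{proof}

\section{Hyperplane arrangements in the hyperbolic space}\label{hyp}

\subsection{The spectral gap}

Let $W$ be a rational quadratic space of signature $(1,m)$, $m\geq2$. Let $\HH^m$ be its hyperbolic space, and $\Delta\subset\Spin(W)$ a congruence subgroup. Denote by $L^2_0$ the square integrable functions of mean zero on $\Delta\backslash\HH^m$.

\begin{theorem}\label{gap}
The spectrum of the Laplacian on $L^2_0$ is bounded below by $3/16$ if $m=2$ (Selberg, Jacquet--Langlands; see \cite{Vi}), and by $(2m-3)/4$ if $m\geq3$ (\cite{EGM,BS}).
\end{theorem}

Let $A_t$ be the operator of averaging over spheres of radius $t$. It is a function of the Laplacian, whose value at the spectral point $\sigma(m-1-\sigma)$ is
\[
\varphi_\sigma(t)=\int_{S^{m-1}}(\cosh t-\xi_1\sinh t)^{-\sigma}\,d\xi ,
\]
where $d\xi$ has mass one. By Theorem \ref{gap}, on $L^2_0$ we may take $\frac14\leq\operatorname{Re}\sigma\leq\frac{m-1}2$. As a function of real $\sigma$, $\varphi_\sigma(t)$ is convex and invariant under $\sigma\mapsto m-1-\sigma$. Hence
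\begin{equation}\label{decay}
\|A_t\|_{L^2_0}\leq\varphi_{1/4}(t)\leq(\sinh t)^{-1/4}\int_{S^{m-1}}(1-\xi_1)^{-1/4}\,d\xi .
\end{equation}
The integral converges. So the norm tends to $0$ as $t\to\infty$, uniformly in $W$ and $\Delta$.

\begin{proposition}\label{sparse}
There is $R=R(m)$ with the following property. Consider a locally finite $\Delta$-invariant family of hyperplanes in $\HH^m$. Suppose that for every point $x$, the normal vectors of the hyperplanes within distance $R$ of $x$ fail to span $W_\R$. Then $\Delta$ is transitive on the components of the complement.
\end{proposition}

\begin{proof}
Choose $a>0$ and $t\geq2$, depending only on $m$, so large that:
\begin{itemize}
\item the right-hand side of \eqref{decay} is a number $\lambda<1/2$;
\item for $\epsilon^2=\sinh^{-2}a+4e^{-t}$, the $\epsilon$-neighbourhood of any affine hyperplane of $\R^m$ contains at most a quarter of the unit sphere.
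\end{itemize}
Put $R=a+t+1$. Call a hyperplane of the family {\em near} $x$ if it is within distance $R$ of $x$. The other ones stay at distance more than $a+1$ from the ball of radius $t$ about $x$. Let $\delta(x)$ be the distance from $x$ to the union of the family. Recall that $|(x,z)|=\sinh\dist(x,z^\perp)$ when $q(z)=-1$. Fix a component $P$.

\smallskip
{\bf Step 1:} {\em $P$ contains a point with $\delta>a$.}
Let $x\in P$ with $\delta(x)\leq a$. Choose $v\neq0$ orthogonal to the normals of all near hyperplanes, with $(x,v)\leq0$. There is a near hyperplane and it misses $x$, so $v$ is not proportional to $x$. Thus $(x,v)^2>q(v)$, and the polynomial $q(x+uv)=1+2u(x,v)+u^2q(v)$ has a positive root.

Take the least $u>0$ at which it equals $1/4$, and put $y=2(x+uv)\in\HH^m$. Then $(x,y)\leq2$, so $\dist(x,y)\leq t$. Moreover $(y,z)=2(x,z)$ for every near hyperplane $z^\perp$. Therefore $y\in P$ and
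\[
\sinh\delta(y)\geq\min\big(2\sinh\delta(x),\ \sinh(a+1)\big).
\]
Finitely many repetitions give the required point.

\smallskip
{\bf Step 2:} {\em Let $P_a=\{x\in P\mid\delta(x)\geq a\}$. For $x\in P_a$, at least $3/4$ of the sphere of radius $t$ about $x$ lies in $P_a$.}
Give $x^\perp$ the Euclidean product $\langle\cdot,\cdot\rangle=-(\cdot,\cdot)$. The points of the sphere are $y=x\cosh t+\xi\sinh t$, with $\xi\in x^\perp$ and $|\xi|=1$. A near hyperplane has a unit normal $z=\beta(x+w)$, where $\beta\geq\sinh a$, $w\in x^\perp$ and $|w|^2=1+\beta^{-2}$. We have
\[
(y,z)=\beta\big(\cosh t-\langle w,\xi\rangle\sinh t\big).
\]
If $y\notin P_a$, then $(y,z)<\beta$ for some such $z$. This gives $\langle w,\xi\rangle>\tanh(t/2)$, and so $|w-\xi|<\epsilon$. The vectors $z$ lie in a linear hyperplane, so the vectors $w$ lie in an affine hyperplane of $x^\perp$. The choice of $\epsilon$ proves the claim.

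\smallskip
{\bf Step 3:} Give $\Delta\backslash\HH^m$ total mass one. Let $\psi$ be the indicator function of the image of $P_a$, and $\mu$ its integral. Then $\mu>0$ by Step 1, and Step 2 yields
\[
\tfrac34\mu\leq\langle A_t\psi,\psi\rangle_{L^2}\leq\mu^2+\lambda(\mu-\mu^2).
\]
Hence $(1-\mu)(1-\lambda)\leq1/4$, and $\mu>1/2$. Inequivalent components have disjoint images, so all components are equivalent.
\end{proof}

\subsection{Cells in an intersection of walls}

In the rest of this section $M$ is projective.

\begin{proposition}\label{transitive}
There is a constant $d_0$, depending only on the deformation class, such that the following holds for every $k$-frame $z$.
\begin{description}
\item[(i)] If $k\leq\rho-3$ and $d>d_0$, then $\Delta(U_z)$ is transitive on the cells which are open in $\HH_z$.
\item[(ii)] If $k=\rho-2$, the geodesic $\HH_z$ contains boundedly many cells modulo $\Delta(U_z)$.
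\end{description}
\end{proposition}

\begin{proof}
(i) Let $R$ be the maximum of $R(m)$ for $m\leq b$, and put $d_0=(B\cosh2R)^b$. Apply Proposition \ref{sparse} to the hyperplanes cut on $\HH_z$ by the walls. If transitivity fails, there are $x\in\HH_z$ and walls within distance $R$ of $x$ whose MBM classes project onto a spanning set of $U_z\otimes\R$. Together with $z_1,\dots,z_k$, these classes span $N_\R$.

By \eqref{majorant} we obtain $\rho$ independent vectors of $N$ with $q_x\leq B\cosh2R$. The forms $q$ and $q_x$ have the same determinant on $N$ up to sign. Hadamard's inequality now gives $d\leq d_0$.

(ii) Let $G$ be the Gram matrix of $z$. A wall $w^\perp$ crossing $\HH_z$ does so at the point $u^\perp$, where $u\in U_z$ is $\det G$ times the projection of $w$. We have $0<-q(u)\ll1$. Label the point by $n=q(u)$ and by the class of $u$ in $U_z/\ell nU_z$. The number $C$ of possible labels is bounded.

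If distinct points $u_1^\perp,u_2^\perp$ have the same label, then
\[
u_2u_1/n=1+(u_2-u_1)u_1/n
\]
belongs to $\Delta(U_z)$. It acts as $\tau_{u_2}\tau_{u_1}$, the translation by twice the distance between the two points. So if $\Delta(U_z)$ acts trivially on $\HH_z$, there are at most $C$ crossing points. Otherwise it acts by translations with some least period. A half-open interval of half that length contains at most $C$ crossing points, so these points form at most $2C$ orbits.
\end{proof}

\subsection{A tiling by rational polytopes}

A {\bf rational polytope} is the intersection of $\HH$ with a cone spanned by finitely many vectors of $N\cap\overline{\Pos}$. It may have vertices at infinity.

\begin{proposition}\label{tiling}
Let $\rho\geq3$. Then $\HH$ has a $\Gamma$-invariant covering by rational polytopes with non-empty, disjoint interiors, which form $\ll\vol(\Gamma\backslash\HH)$ orbits. Each of them has boundedly many vertices and meets boundedly many walls.
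\end{proposition}

\begin{proof}
{\bf Step 1: cusps.} Let $\Gamma'\subset\Gamma$ consist of the elements which fix $N^\perp$ and are congruent to $1$ modulo $3$. It is normal, and of bounded index by Lemma \ref{index}. Call a primitive isotropic $e\in N\cap\overline{\Pos}$ a {\em cusp}. Let $\nu(e)$ be the least value of $|q(v)|^{1/2}$ over the non-trivial transformations $E_v\in\Gamma'$ attached to $e$.

For $y\in\Lambda$ we have $(E_v-1)^2y=-q(v)(y,e)e$. Hence $q(v)\det\Lambda\in\Z$, and $\nu(e)\gg1$. If $e$ is orthogonal to some $z\in\MM\cap N$, then $v=\ell_0z$ shows that $\nu(e)\ll1$.

Put $\eta=1/(4B)$ and $\hat e=\eta^{-1}\lceil\nu(e)\rceil e$. The horoballs $\{x\mid(x,\hat e)\leq2\}$ are pairwise disjoint, because distinct cusps satisfy $1\leq(e,e')\leq2(x,e)(x,e')$. If a wall $z^\perp$ meets the horoball of $e$ at a point $x$, then $|(z,e)|\leq\sqrt B\,(x,e)<1$. So such a wall contains $e$.

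\smallskip
{\bf Step 2: the thick part.} Call $x\in\HH$ {\em thick} if $(x,\hat e)\geq1$ for all cusps. We claim that for thick $x$:
\begin{description}
\item[(a)] $\dist(x,gx)\gg1$ for all $g\in\Gamma'$, $g\neq1$;
\item[(b)] boundedly many walls pass within distance $2$ of $x$.
\end{description}

For (a), note that the spectral radius of $g$ is at most $\exp\dist(x,gx)$. There are finitely many monic integer polynomials of degree at most $b$ with all roots of modulus at most $2$. By Kronecker's theorem, if $\dist(x,gx)$ is below a constant depending on $b$, all eigenvalues of $g$ are roots of unity. As $g\equiv1\pmod3$, it is then unipotent, so $g=E_v$ for some cusp $e$. In that case
\[
\cosh\dist(x,gx)-1=\tfrac12|q(v)|(x,e)^2\gg(x,\hat e)^2\geq1 .
\]

For (b), the MBM classes in question satisfy $q_x\leq B\cosh4$. It suffices to show that $q_x(z-z')\gg1$ for two distinct ones. If $q_x(z-z')$ is small, the integers $q(z-z')$ and $(z,z-z')$ vanish by \eqref{majorant}. Then $z-z'$ is a multiple of a cusp $e\perp z$. Hence $\nu(e)\ll1$, and $q_x(z-z')\geq2(x,e)^2\gg1$ by thickness.

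\smallskip
{\bf Step 3: Voronoi regions.} Take a maximal set of thick points whose $\Gamma$-orbits are at mutual distance at least $1$. By (a), they are the centres of disjoint embedded balls of radius $\gg1$ in $\Gamma'\backslash\HH$. So their number is $\ll\vol(\Gamma\backslash\HH)$. Replace each of them by a sufficiently close vector of $N_\Q$, and call the $\Gamma$-translates of these vectors {\em finite sites}. The vectors $\hat e$ are the {\em infinite sites}.

By maximality, every $x\in\HH$ has a site $y$ with $(x,y)<2$. If $x$ ranges over a ball of radius $2$, only boundedly many sites ever satisfy $(x,y)\leq2$. For finite sites this follows from (a), the bound on $[\Gamma:\Gamma']$ and the separation of the orbits. For infinite sites it follows from the disjointness of the horoballs. Put
\[
V(y)=\{x\in\HH\mid (x,y)\leq(x,y')\text{ for all sites }y'\},
\]
and discard the regions with empty interior. The remaining ones tile $\HH$, and $(x,y)<2$ on $V(y)$.

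For a finite site, $V(y)$ lies within distance $2$ of a thick point. It is thus a compact rational polytope with boundedly many facets, and by (b) it meets boundedly many walls.

The region $V(\hat e)$ lies in the horoball of $e$, so it borders only on regions of finite sites. With each of its points it contains the geodesic ray towards $e$, while the opposite ray leaves it. It is therefore tiled by the pyramids with apex $e$ over the facets $V(\hat e)\cap V(y)$. A wall meeting such a pyramid contains $e$, and hence meets the base. Each compact region adjoins boundedly many pyramids. The compact regions and the pyramids form the required tiling.
\end{proof}

\section{Orbits and volumes for spin groups}\label{arith}

In this section $M$ is projective and $\rho\geq3$. Call a tuple of vectors {\bf admissible} if its Gram matrix has entries in $\Z$, is negative definite, and has diagonal entries at least $-B$. There are finitely many such matrices. Their principal minors are non-zero and at most $B^b$ in absolute value. A prime is {\bf bad} if it divides $2\ell\det\Lambda$ or is at most $B^b$, and {\bf good} otherwise. The finite set of bad primes does not depend on $N$.

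\subsection{Local orbits}

Let $p$ be good. Then $\Lambda_p$ is unimodular, and $O(\Lambda_p)$ is generated by reflections in vectors of unit square (\cite[\S92]{OM}). So we have a homomorphism
\[
\chi=(\det,\theta):\ O(\Lambda_p)\longrightarrow\{\pm1\}\times\Z_p^*/\Z_p^{*2}.
\]
Let $L\subset\Lambda_p$ be a primitive submodule which is nondegenerate over $\Q_p$. Write $O_p(L)\subset O(\Lambda_p)$ for the subgroup fixing $L^\perp$, and $r(L)$ for the rank of the form on $L/pL$. The group $K_p(L)$ is a double cover of the kernel of $\chi$ on $O_p(L)$.

\begin{lemma}\label{good}
The group $\chi(O_p(L))$ has order $2^{\min(r,2)}$, where $r=r(L)$. The admissible $k$-tuples in $L$ with a given Gram matrix, if any exist, form one $O_p(L)$-orbit and
\[
2^{\min(r,2)-\min(r-k,2)}
\]
orbits of $K_p(L)$.
\end{lemma}

\begin{proof}
If $u,u'\in L$ have the same unit square, one of $q(u-u')$, $q(u+u')$ is a unit. Accordingly, $\tau_{u-u'}$ or $\tau_{u+u'}\tau_u$ lies in $O_p(L)$ and takes $u$ to $u'$. An admissible tuple can be orthogonalized over $\Z_p$, so transitivity follows by induction.

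If $r\geq2$, both unit square classes are values of $q$ on $L$, and $\chi$ is onto. If $r=0$, then $L\subset L^\perp+p\Lambda_p$. For $g\in O_p(L)$ we then have $(g-1)\Lambda_p\subset L$ and $(g-1)L\subset pL$. So $g$ lies in a pro-$p$ group, and $\chi(g)=1$. If $r=1$, the first paragraph shows that $O_p(L)$ is generated by reflections in vectors of $L$ of unit square and by a subgroup $O_p(L')$ with $r(L')=0$. All these reflections have the same image under $\chi$.

Finally, the stabilizer of a tuple $z$ is $O_p(L\cap z^\perp)$, and $r(L\cap z^\perp)=r-k$. The number of $K_p(L)$-orbits is the index of $\chi(O_p(L\cap z^\perp))$ in $\chi(O_p(L))$.
\end{proof}

\begin{lemma}\label{bad}
For a bad prime $p$, the admissible tuples in $N_p$ form boundedly many $K_p(N)$-orbits.
\end{lemma}

\begin{proof}
Let $u,u'\in\Lambda_{\Q_p}$ be close vectors with the same square $c\neq0$. Put
\[
g(u,u')=\frac{(u+u')\,u}{2c\,\sqrt{q(u+u')/4c}},
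\]
taking the square root near $1$. This element of the spin group is continuous in $(u,u')$, and equals $1$ when $u=u'$. It takes $u$ to $u'$ and fixes all vectors orthogonal to both.

Let $\Omega\subset\Lambda_p^k$ be the compact set of tuples with a given admissible Gram matrix. Orthogonalize these tuples by a fixed rational matrix, and move their members one after another as above. This gives a continuous map $g(z,z')$, defined near the diagonal of $\Omega\times\Omega$, with $g(z,z)=1$ and $g(z,z')z=z'$. It takes values in $\Spin(N_{\Q_p})$ whenever $z$ and $z'$ lie in $N_p$.

Cover $\Omega$ by finitely many open sets $\Omega_i$ with $g(\Omega_i\times\Omega_i)\subset K_p(\Lambda)$. This cover does not depend on $N$, and each $\Omega_i\cap N_p^k$ lies in one $K_p(N)$-orbit.
\end{proof}

\subsection{Global orbits}

\begin{lemma}\label{genus}
Let $L$ be $N$ or $\Lambda$, and let $z$ be an admissible tuple in $L$ such that $U=L\cap z^\perp$ is indefinite. Consider the tuples in $L$ which lie in $K_p(L)z$ for all $p$. They form a single $\Delta(L)$-orbit if $\rk U\geq3$. If $\rk U=2$ and $D=|\det U|$, they form $\asymp h(D)2^{-\omega(D)}$ orbits.
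\end{lemma}

\begin{proof}
By Witt's theorem, such a tuple is $z'=gz$ with $g\in SO(L_\Q)$. For every $p$, $\theta(g)$ is a spinor norm from $SO(U_{\Q_p})$. We claim that it is a spinor norm from $SO(U_\Q)$. For $\rk U\geq3$ this is Theorem \ref{spin}(i). For $\rk U=2$, the even Clifford algebra of $U$ is $\OO=\Z[x]/(x^2-D)$, and the spinor norms are the norms from $E=\OO\otimes\Q$. As $D>0$, the Hasse norm theorem applies.

So we may take $g\in\Spin(L_\Q)$. Write also $z'=\kappa z$ with $\kappa\in\prod K_p(L)$. Sending $z'$ to the class of $\kappa^{-1}g$ embeds the set of $\Delta(L)$-orbits into
\begin{equation}\label{cosets}
\textstyle\prod_pK_p(U)\,\backslash\,\Spin(U_{\A_f})\,/\,\Spin(U_\Q).
\end{equation}
This map is onto by strong approximation for $L$. If $\rk U\geq3$, the set \eqref{cosets} is a point by strong approximation for $U$.

Let $\rk U=2$. Use hats for finite adelic completions, and the superscript $1$ for elements of norm one. Then $\Spin(U_\Q)=E^1$. Since $U$ is primitive, $\prod K_p(U)$ is a subgroup of $\hat\OO^1$ of index at most $\ell^2$. It remains to compare the two sides of
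\[
\hat E^1/E^1\hat\OO^1\longrightarrow\hat E^*/E^*\hat\OO^*=\Pic\OO .
\]
The kernel has order at most $2$, because $\Q^*\cap\hat\Z^*=\{\pm1\}$. The cokernel is $\Nm\hat E^*/(\Nm E^*\cdot\Nm\hat\OO^*)$. By the Hasse norm theorem and class field theory, it embeds with index at most $2$ in
\[
\A_f^*/\Q^*\Nm\hat\OO^*=\hat\Z^*/{\pm}\Nm\hat\OO^* .
\]
For odd $p$, the index of $\Nm\OO_p^*$ in $\Z_p^*$ is $2$ if $p\mid D$, and $1$ otherwise. For $p=2$ it is at most $4$. So the cokernel has order $\asymp2^{\omega(D)}$.
\end{proof}

Say that two admissible tuples in $N$ have the same {\bf type} if they have the same Gram matrix and are $K_p(N)$-equivalent at every bad prime. By Lemma \ref{bad}, there are boundedly many types.

\begin{lemma}\label{types}
A tuple of the same type as a frame is a frame.
\end{lemma}

\begin{proof}
Let $z_i\in\MM$ and $z_i'$ be corresponding members of the two tuples. They are $K_p(\Lambda)$-equivalent at bad primes by assumption, and at good primes by Lemma \ref{good}. The lattice $z_i^\perp\subset\Lambda$ has signature $(3,b-4)$. Lemma \ref{genus} gives $z_i'\in\Delta(\Lambda)z_i\subset\MM$.
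\end{proof}

\begin{proposition}\label{count}
Let $z$ be a $k$-frame, $k\geq1$, and put $U=U_z$. The number of $\Delta(N)$-orbits of tuples of the same type as $z$ is
\[
\asymp 2^{s_k+s_{k+1}-s_1},\qquad \asymp 2^{s_k-s_1}h(|\det U|),\qquad\text{or}\qquad \asymp 2^{s_k-s_1},
\]
according as $\rk U\geq3$, $\rk U=2$ or $\rk U=1$.
\end{proposition}

\begin{proof}
Write $K_p=K_p(N)$. Strong approximation gives the following criterion.

\smallskip
$(*)$ {\em Let $g\in SO(N_\Q)$. Suppose that tuples $z_p\in N_p^k$ lie in $\Spin(N_{\Q_p})gz$ for all $p$, and in $K_p\,gz$ for almost all $p$. Then some tuple in $N$ lies in $K_pz_p$ for all $p$.}

\smallskip
{\bf Case $\rk U\geq2$.} A {\em system} is a choice, for each $p$, of a $K_p$-orbit of tuples in $N_p$ with the Gram matrix of $z$, equal to $K_pz$ at the bad primes. At a good prime $r_p\geq k$, and the exponent in Lemma \ref{good} is
\[
\mathbf 1_{r_p\leq k}+\mathbf 1_{r_p\leq k+1}-\mathbf 1_{r_p\leq1}.
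\]
It vanishes for $p\nmid d$. So there are $\asymp2^{s_k+s_{k+1}-s_1}$ systems.

Represent a system by tuples $g_pz$ with $g_p\in SO(N_{\Q_p})$, almost all $g_p$ being $1$. By $(*)$ and Theorem \ref{spin}(i), the system comes from a tuple in $N$ as soon as some $c\in\Q^*$ satisfies $c\,\theta(g_p)\in\theta(SO(U_{\Q_p}))$ for all $p$.

If $\rk U\geq3$, take $c=1$. If $\rk U=2$, put $D=|\det U|$. Then $c$ exists when the product of the Hilbert symbols $(\theta(g_p),D)_p$ is $1$ (\cite[III, Theorem 4]{Se}). Each symbol is a function on a set of at most four local orbits, and equals $1$ on $K_pz$. Either all these functions are identically $1$, or one of them takes both values. In both cases at least a quarter of the systems come from tuples in $N$.

Lemma \ref{genus} counts the orbits in each system which does come from $N$. When $\rk U=2$, all tuples of our type have the same $D$. Indeed, $\ord_pD$ is fixed by the type at bad primes, and equals $\ord_pd$ at good ones. In particular $2^{\omega(D)}\asymp2^{\omega(d)}=2^{s_{k+1}}$. The first two formulas follow.

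\smallskip
{\bf Case $U=\Z u$.} Here $k=\rho-1\geq2$, so $s_1\ll1$. We must show that there are $\asymp2^{\omega(d)}$ orbits. Over $\Q$ or $\Q_p$, every tuple with the Gram matrix of $z$ is $gz$ for a unique $g$ in the special orthogonal group of $N$.

Let $p$ be good. By Lemma \ref{good}, $gz\in N_p^k$ if and only if $g\in O_p(N_p)\cup O_p(N_p)\tau_u$. Put $\epsilon_p=0$ if $g\in O_p(N_p)$, and $\epsilon_p=1$ otherwise. Since $\ord_pq(u)=\ord_pd$, the second case occurs exactly when $p\mid d$. As $\chi$ is onto on $O_p(N_p)$, the $K_p$-orbits correspond bijectively to the pairs $(\epsilon_p,\theta(g))$ with
\[
\ord_p\theta(g)\equiv\epsilon_p\ord_pd\pmod2 .
\]

A tuple $gz$ of our type thus defines a vector $\epsilon=(\epsilon_p)$, indexed by the good primes dividing $d$, which depends only on its $\Delta(N)$-orbit. At bad primes $\theta(g)$ is a square. Hence $\theta(g)=\pm c(\epsilon)$, where $c(\epsilon)=\prod p^{\epsilon_p\ord_pd}$.

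Suppose that $gz$ and $g'z$ have the same $\epsilon$ and the same spinor norm. Then $g'g^{-1}$ lifts to an element of $\Spin(N_\Q)$ which lies in $K_p$ for good $p$, and in $\pm K_p$ for bad $p$. Such elements form a group containing $\Delta(N)$ with bounded index. This proves the upper bound.

The vectors $\epsilon$ for which $c(\epsilon)$ is a square at all bad primes form a subgroup of bounded index. For each of them, choose $g\in SO(N_\Q)$ with $\theta(g)=c(\epsilon)$. Apply $(*)$ to the orbits $K_pz$ at bad primes, and to the orbits with invariants $(\epsilon_p,c(\epsilon))$ at good primes. This produces a tuple of our type with invariant $\epsilon$, and proves the lower bound.
\end{proof}

\subsection{The covolume of the Hodge monodromy group}

\begin{proposition}\label{volume}
One has $\vol(\Gamma\backslash\HH)\asymp v(N)$.
\end{proposition}

\begin{proof}
Identify the Lie algebra of the orthogonal and spin groups with $\bigwedge^2N_\Q$, letting $u\wedge w$ act by $x\mapsto(w,x)u-(u,x)w$. The lattice $\bigwedge^2N$ defines an invariant volume form, and hence local measures $\mu_p$. This lattice has covolume $d^{(\rho-1)/2}$ with respect to an orthonormal basis of $\bigwedge^2N_\R$. By Lemma \ref{index} and Theorem \ref{spin}(ii),(iii),
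\[
\vol(\Gamma\backslash\HH)\asymp d^{(\rho-1)/2}\prod_p\mu_p(K_p(N))^{-1}.
\]

Let $p$ be bad. For a fixed large $j$, $\exp(p^j\bigwedge^2\Lambda_p)$ is an open subgroup of $K_p(\Lambda)$. As $N$ is primitive, its intersection with $K_p(N)$ is $\exp(p^j\bigwedge^2N_p)$. This intersection has bounded index in $K_p(N)$, and measure $p^{-j\rho(\rho-1)/2}$. So $\mu_p(K_p(N))\asymp1$.

Let $p$ be good, and put $r=r_p$. Since $\Lambda_p$ projects onto the dual lattice $N_p^\vee$, the group $O_p(N_p)$ consists of the isometries $g$ of $N_{\Q_p}$ with $(g-1)N_p^\vee\subset N_p$. Likewise, $\bigwedge^2N_p$ consists of the skew operators $X$ with $XN_p^\vee\subset N_p$. Put $J=N_p\cap pN_p^\vee$. Then $N_p/J$ is a nondegenerate quadratic space of dimension $r$ over $\mathbb F_p$. The map $O_p(N_p)\to O(N_p/J)$ is onto, because reflections lift.

An operator sending $N_p^\vee$ into $N_p$ and $N_p$ into $J$ sends $J$ into $pN_p$, so it is topologically nilpotent. Hence the Cayley map $X\mapsto(1+X)(1-X)^{-1}$ is a bijection between the kernels of
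\[
\textstyle\bigwedge^2N_p\to\bigwedge^2(N_p/J)\qquad\text{and}\qquad O_p(N_p)\to O(N_p/J).
\]
Its Jacobian is a power of $2$ times $\det(1-X)^{1-\rho}$, which is a unit. With Lemma \ref{good} we obtain
\[
\mu_p(K_p(N))=2^{1-\min(r,2)}\,|O(N_p/J)|\,p^{-r(r-1)/2}.
\]
This equals $2$ for $r\leq1$, equals $1-\varepsilon_p/p$ for $r=2$, and is $1+O(p^{-2})$ for $r\geq3$. Taking the product over $p$ finishes the proof.
\end{proof}

\section{The proof of the main results}\label{final}

\subsection{Bounds for the K\"ahler cone}\label{kahler}

\begin{proof}[Proof of Theorem \ref{faces}(i)]
By Lemma \ref{cells}, it suffices to bound the number of cells modulo $\Gamma$. For projective $M$, there are no walls if $\rho=1$. If $\rho=2$, apply Proposition \ref{transitive}(ii) to the empty frame. If $N$ is negative definite, there are boundedly many walls altogether, by the argument of Lemma \ref{cells}.

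In the remaining case $N$ has kernel $\Z e$, with $e\in\overline{\Pos}$. Rescale the points of $\Pos$ so that $(x,e)=1$. The image of $\MM\cap N$ in the negative definite lattice $N/\Z e$ has boundedly many elements. Lift them to $z_1,\dots,z_n\in\MM\cap N$, ordered so that the images of $z_1,\dots,z_r$ form a basis of their span. Every wall is given by an equation $(x,z_j)=a$ with $a\in\Z$.

Let $G$ be the Gram matrix of $z_1,\dots,z_r$. We have $(E_vx,z_i)=(x,z_i)+(v,z_i)$. Taking $v\in\ell_0(\Z z_1+\dots+\Z z_r)$, we can therefore move any point into the convex set
\[
\{x\in\Pos\mid (x,e)=1,\ \ 0\leq(x,z_i)\leq\ell_0|\det G|\ \text{ for } i\leq r\}.
\]
Modulo $e$, each $z_j$ is a combination of $z_1,\dots,z_r$ with bounded coefficients. So on this set each $(x,z_j)$ varies in an interval of bounded length. The set meets boundedly many walls, and hence boundedly many cells.
\end{proof}

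\begin{proof}[Proof of Theorem \ref{faces}(ii)]
Suppose first that $d\leq d_0$. Then the right-hand side of \eqref{formula} is $\asymp1$. Each tile of Proposition \ref{tiling} meets boundedly many cells. By Proposition \ref{volume} we get $1\leq f_k\ll c_k\ll v(N)\ll1$, as required.

Now let $d>d_0$. Proposition \ref{transitive}(i) for the empty frame shows that every cell is $\Gamma$-equivalent to a face. So $f_k\asymp c_k$ by Lemma \ref{cells}. For the same reason, when $k=\rho-2$, the number $h(M)$ is the maximum of $h(|\det U_z|)$ over all $k$-frames.

Consider the pairs $(z,F)$, where $z$ is a $k$-frame and $F$ is a cell open in $\HH_z$. Every cell of codimension $k$ occurs in at least one pair, and in boundedly many by Lemma \ref{cells}. Every $k$-frame occurs in at least one pair, and in boundedly many modulo its stabilizer in $\Gamma$. This follows from Proposition \ref{transitive} if $k\leq\rho-2$, while for $k=\rho-1$ the space $\HH_z$ is a point.

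Hence $c_k$ is comparable to the number of $\Gamma$-orbits of $k$-frames. By Lemma \ref{index}, it is also comparable to the number of their $\Delta(N)$-orbits. By Lemmas \ref{bad} and \ref{types}, the set of $k$-frames is a non-empty union of boundedly many types. Proposition \ref{count} now gives \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{uniform}]
The case $\rho=2$ is Theorem \ref{faces}(i), so let $\rho\geq3$. At a good prime, the radical of $N/pN$ lies in the orthogonal complement of $N/pN$ in $\Lambda/p\Lambda$, which has dimension $b-\rho$. Thus $r_p\geq2\rho-b$. If $2\rho\geq b+k+2$, it follows that $k\leq\rho-4$ and $s_{k+1}\ll1$. So $f_k\ll1$.

Suppose that $2\rho\leq b+k+1$, and put $j=\rho-k$. By assumption, there is a $k$-tuple $z$ in $\MM$ with negative definite Gram matrix. Its orthogonal complement $L\subset\Lambda$ has signature $(3,b-3-k)$, so $L_\R$ has a subspace of signature $(1,j-1)$.

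At a good prime, $L/pL$ is nondegenerate of dimension $b-k\geq\max(3,2j-1)$. It therefore contains a totally isotropic subspace of dimension $\max(1,j-1)$. Hence it contains a subspace of dimension $j$ on which the form has rank at most $\min(1,j-1)$.

Fix $n$ good primes. By weak approximation on the Grassmannian, there is a subspace $W\subset L_\Q$ of signature $(1,j-1)$ having such a reduction at each of them. Let $N$ be the primitive sublattice of $\Lambda$ spanned over $\Q$ by $z$ and $W$. By Theorem \ref{known}(iv), it is the Picard lattice of some $M$. At our $n$ primes we have $r_p\leq\min(k+1,\rho-1)$.

These primes divide $d$, so $d>d_0$ for large $n$. As $z$ is a frame, $M$ then has a face of codimension $k$. Formula \eqref{formula} gives $f_k(M)\gg2^n$. Here for $j=2$ we use the inequality $h(D)\gg2^{\omega(D)}$ contained in Lemma \ref{genus}, and for $j=1$ we use $s_1\ll1$. Thus $f_k$ is unbounded.
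\end{proof}

\subsection{Bounds for the ample cone}\label{ample}

\begin{proof}[Proof of Theorem \ref{domain}]
Cut each tile of Proposition \ref{tiling} along the walls, and subdivide each piece barycentrically. As the barycentre of a rational cone, use the sum of the primitive generators of its extremal rays. We obtain a $\Gamma$-invariant tiling of $\HH$ by rational simplices, each lying in the closure of one chamber. By Proposition \ref{volume}, they form $\ll v(N)$ orbits.

An element of $\Gamma$ which preserves a simplex preserves the piece and the flag of faces that define it. It thus fixes a basis of $N_\Q$, and acts trivially on $N$. By Theorem \ref{known}(iii), two $\Gamma$-equivalent simplices in the nef cone are $\Aut(M)$-equivalent. Choosing one simplex from each $\Aut(M)$-orbit in the nef cone, we get a fundamental domain. Therefore
\[
\gen(M)\leq\rho\,\simp(M)\ll v(N).
\]

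It remains to prove that $\gen(M)\gg v(N)$. This is clear if $d\leq d_0$, so let $d>d_0$. Let $\Pi$ be a cone spanned by $\gen(M)$ nef classes whose translates cover the ample cone. Since $\Gamma$ is transitive on chambers, the $\Gamma$-translates of $\Pi$ cover $\HH$ outside the walls. Hence $\vol(\Pi\cap\HH)\geq\vol(\Gamma\backslash\HH)\gg v(N)$.

By a theorem of Benjamini and Eldan \cite{BE}, the convex hull of $n$ points in a hyperbolic space of fixed dimension at least two has volume $O(n)$. Passing to the limit, the same holds when some of the points are at infinity. So $\vol(\Pi\cap\HH)\ll\gen(M)$, which completes the proof.
\end{proof}

{\small
\begin{thebibliography}{DORV}

\bibitem[ABSW]{ABSW} I. Agol, M. Belolipetsky, P. Storm, K. Whyte, {\em Finiteness of arithmetic hyperbolic reflection groups}, Groups Geom. Dyn. 2 (2008).

\bibitem[ASV]{ASV} E. Amerik, A. Soldatenkov, M. Verbitsky, {\em Reflective lattices and hyperk\"ahler manifolds}, arXiv:2605.28593.

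\bibitem[AV1]{AV1} E. Amerik, M. Verbitsky, {\em Rational curves on hyperk\"ahler manifolds}, Int. Math. Res. Not. (2015); arXiv:1401.0479.

\bibitem[AV2]{AV2} E. Amerik, M. Verbitsky, {\em Morrison--Kawamata cone conjecture for hyperk\"ahler manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017); arXiv:1408.3892.

\bibitem[AV3]{AV3} E. Amerik, M. Verbitsky, {\em Hyperbolic geometry of the ample cone of a hyperk\"ahler manifold}, Res. Math. Sci. 3 (2016); arXiv:1511.02403.

\bibitem[AV4]{AV4} E. Amerik, M. Verbitsky, {\em Collections of orbits of hyperplane type in homogeneous spaces, homogeneous dynamics, and hyperk\"ahler geometry}, Int. Math. Res. Not. (2020), 25--38.

\bibitem[BL]{BL} B. Bakker, C. Lehn, {\em The global moduli theory of symplectic varieties}, J. Reine Angew. Math. 790 (2022), 223--265.

\bibitem[BE]{BE} I. Benjamini, R. Eldan, {\em Convex hulls in the hyperbolic space}, Geom. Dedicata 160 (2012).

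\bibitem[BS]{BS} M. Burger, P. Sarnak, {\em Ramanujan duals II}, Invent. Math. 106 (1991), 1--11.

\bibitem[CX]{CX} J.-L. Colliot-Th\'el\`ene, F. Xu, {\em Brauer--Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms}, Compos. Math. 145 (2009).

\bibitem[DORV]{DORV} F. A. Denisi, C. Onorati, F. Rizzo, S. Viktorova, {\em Birational automorphism groups in families of hyper-K\"ahler manifolds}, arXiv:2601.16090.

\bibitem[DV]{DV} S. Douba, F. Vargas Pallete, {\em On reflections of congruence hyperbolic manifolds}, arXiv:2506.23994.

\bibitem[EGM]{EGM} J. Elstrodt, F. Grunewald, J. Mennicke, {\em Kloosterman sums for Clifford algebras and a lower bound for the positive eigenvalues of the Laplacian for congruence subgroups acting on hyperbolic spaces}, Invent. Math. 101 (1990), 641--685.

\bibitem[EM]{EM} P. Engel, M. Mauri, {\em Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

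\bibitem[EP]{EP} D. B. A. Epstein, R. C. Penner, {\em Euclidean decompositions of noncompact hyperbolic manifolds}, J. Differential Geom. 27 (1988).

\bibitem[Ge]{Ge} T. Gelander, {\em Homotopy type and volume of locally symmetric manifolds}, Duke Math. J. 124 (2004).

\bibitem[Hu]{Hu} D. Huybrechts, {\em Compact hyperk\"ahler manifolds: basic results}, Invent. Math. 135 (1999); erratum, 152 (2003).

\bibitem[Kn]{Kn} M. Kneser, {\em Normalteiler ganzzahliger Spingruppen}, J. Reine Angew. Math. 311/312 (1979).

\bibitem[LMP]{LMP} C. Lehn, G. Mongardi, G. Pacienza, {\em The Morrison--Kawamata cone conjecture for singular symplectic varieties}, arXiv:2207.14754.

\bibitem[Ma]{Ma} E. Markman, {\em A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer Proc. Math. 8 (2011).

\bibitem[MY]{MY} E. Markman, K. Yoshioka, {\em A proof of the Kawamata--Morrison cone conjecture for holomorphic symplectic varieties of $K3^{[n]}$ or generalized Kummer deformation type}, Int. Math. Res. Not. (2015); arXiv:1402.2049.

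\bibitem[Mo]{Mo} D. Morrison, {\em Compactifications of moduli spaces inspired by mirror symmetry}, Ast\'erisque 218 (1993).

\bibitem[Ni]{Ni} V. V. Nikulin, {\em On the classification of arithmetic groups generated by reflections in Lobachevsky spaces}, Math. USSR-Izv. 18 (1982).

\bibitem[OM]{OM} O. T. O'Meara, {\em Introduction to quadratic forms}, Springer, 1963.

\bibitem[PlR]{PlR} V. Platonov, A. Rapinchuk, {\em Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[PrR]{PrR} G. Prasad, A. Rapinchuk, {\em Computation of the metaplectic kernel}, Publ. Math. IH\'ES 84 (1996).

\bibitem[Ra]{Ra} M. S. Raghunathan, {\em On the congruence subgroup problem}, Publ. Math. IH\'ES 46 (1976), 107--161; part II, Invent. Math. 85 (1986), 73--117.

\bibitem[Se]{Se} J.-P. Serre, {\em A course in arithmetic}, Springer, 1973.

\bibitem[St]{St} H. Sterk, {\em Finiteness results for algebraic K3 surfaces}, Math. Z. 189 (1985).

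\bibitem[Ve]{Ve} M. Verbitsky, {\em Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. 162 (2013), 2929--2986; errata, 169 (2020), 1037--1038.

\bibitem[Vi]{Vi} M.-F. Vign\'eras, {\em Quelques remarques sur la conjecture $\lambda_1\geq1/4$}, in: S\'eminaire de th\'eorie des nombres, Paris 1981--82, Progr. Math. 38 (1983).

\bibitem[We]{We} A. Weil, {\em Adeles and algebraic groups}, Progr. Math. 23, Birkh\"auser, 1982.

\end{thebibliography}
}

\end{document}
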